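# Low degree discriminant loci and scrolls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be an ample and spanned line bundle on a smooth complex projective $n$-fold $X$. It is proven that the top Chern class of the first jet bundle of $L$, which counts the singular elements of a general pencil, is at least $\operatorname{vol}(K_X+2L)/n^n$. Consequently the degree, the polar degrees and the Chern numbers of a non-uniruled projective manifold are bounded linearly by the degree of its dual variety. For fibrations of bounded fibre degree over a non-uniruled base, a linear bound on the degree can fail only if the fibres have positive defect. A lower bound is also obtained for scrolls of rank at most the dimension of the base, and the very ample vector bundles with positive defect are described.

## Introduction

Consider a smooth complex projective variety $X$ of dimension $n$, an ample line bundle $L$ on it and a subspace $V\subseteq H^0(X,L)$ spanning $L$. The singular elements of $|V|$ form the discriminant locus $\mathcal D(X,V)$, which is the dual variety $X^\vee$ when $V$ embeds $X$. The size of this locus is measured by the integer $c_n(J_1(L))$, where $J_1(L)$ is the first jet bundle. This integer vanishes exactly when $\mathcal D(X,V)$ has codimension at least two, see [LPS]. Otherwise it is the degree of the discriminant, counted with multiplicities.

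The vanishing of $c_n(J_1(L))$ has received much attention. In the embedded case it forces a fibration onto a lower dimensional variety with very special Fano fibres [BFS]. These fibres are studied in [IR] and, recently, in [Fe]. In the ample and spanned case, Lanteri and Muñoz [LM] classified the pairs with the largest defects. They also computed $c_n(J_1(L))$ for scrolls $\mathbb P_Y(E)$ and decided when it vanishes for $\operatorname{rk}E\ge\dim Y$, noting that the formulae are hard to handle in lower rank.

Here we ask how small this number can be. For surfaces, the comparison between class and degree goes back to Marchionna [Ma]. In higher dimension $c_n(J_1(L))$ involves all the Chern classes of $X$. The usual inequalities for spanned bundles bound it above by $c_1(J_1(L))^n$, but below only by zero. Our main result, Theorem 2.1, is the inequality
$$c_n(J_1(L))\ \ge\ \frac{\operatorname{vol}(K_X+2L)}{n^n}.$$
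The coefficient $2$ cannot be increased, whatever the constant, and $n^n$ cannot be lowered below $n!$.

For a non-uniruled $X\subset\mathbb P^N$ it follows that
$$\deg X\le (n/2)^n\deg X^\vee ,$$
and that every polar degree and every Chern number is bounded by a multiple of $\deg X^\vee$ depending only on $n$, see Corollary 2.2. Uniruled varieties are considered in Theorem 2.4 and Corollary 2.5. If the fibres of the maximal rationally connected fibration have Picard number one, then a small ratio $c_n(J_1(L))/L^n$ already forces them to have positive defect.

Section 3 deals with scrolls in the range left open in [LM]. Theorem 3.1 is a lower bound valid for every rank $r\le\dim Y$, which for $r=\dim Y$ is the formula [LM, (1.2.3)]. Theorem 3.2 shows that, in rank at most $\dim Y+1$, the defect of a very ample vector bundle always comes from that of a line bundle. This decides when the discriminant studied in [ALS] is a hypersurface.

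The inequalities rest on a lower bound for the number of zeros of a twisted logarithmic one-form, proved in Section 1. The use of the Koszul complex of a one-form together with Nakano vanishing is classical, see for instance [Zh]. The idea of mapping such a complex to one built from a pluricanonical divisor is due to Viehweg and Zuo [VZ]. It underlies the theorem of Popa and Schnell [PS] that one-forms on varieties of general type have zeros. We choose the divisor very singular at the zeros, which turns existence into a count. For $n=2$, Theorem 2.1 follows, with $3$ in place of $4$, from the logarithmic Miyaoka–Yau inequality [Mi]. Theorem 3.2 combines [BFS] with the Chern class argument of Tango [Ta].

Several questions remain open. We expect the optimal inequality for non-uniruled varieties to be $c_1(J_1(L))^n\le (n+1)^{n-1}c_n(J_1(L))$, an equality for abelian varieties, and we prove it only with a larger constant. Corollary 2.5 does not cover rationally connected fibres of higher Picard number. Finally, we do not classify the defective manifolds of Picard number one.

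## 0. Background material

**(0.0)** We work over $\mathbb C$. By a triplet $(X,L,V)$ we mean an irreducible smooth projective variety $X$ of dimension $n\geq 1$, an ample line bundle $L$, and a subspace $V\subseteq H^0(X,L)$ of dimension $N+1$ spanning $L$. The morphism $\phi_V:X\to\mathbb P^N$ is finite. When it is an embedding we speak of the *classical case*. Line bundles are often written additively, and $\mathbb P_Y(E)$ is the bundle of one-dimensional quotients of $E$.

**(0.1)** The discriminant locus $\mathcal D(X,V)$ is the image in $|V|$ of
$$\mathcal Y=\{(x,[\sigma])\in X\times|V| : j_1(\sigma)(x)=0\}.$$
The defect $\operatorname{def}(X,L)=N-1-\dim\mathcal D(X,V)$ does not depend on $V$. It is positive if and only if $c_n(J_1(L))=0$, see [LPS, Thm. 2.7]. In the classical case with defect zero, $c_n(J_1(L))=\deg X^\vee$. The sequence $0\to\Omega_X(L)\to J_1(L)\to L\to0$ gives $c_1(J_1(L))=K_X+(n+1)L$ and
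$$c_n(J_1(L))=\sum_{i=0}^n(n+1-i)\,c_i(\Omega_X)L^{n-i}=\int_X\frac{c(\Omega_X)}{(1-L)^2}.\tag{0.1.1}$$

**(0.2)** *For a general line $T\subset|V|$, the inverse image $\mathcal Y_T$ of $T$ in $\mathcal Y$ is finite.* Indeed, since $\phi_V$ is finite, the locus where $d\phi_V$ has rank $\rho$ has dimension at most $\rho$. The fibres of $\mathcal Y$ over this locus have dimension $N-\rho-1$. Hence $\dim\mathcal Y\le N-1$, and Kleiman's transversality theorem applies.

In the classical case $\mathcal Y$ is a projective bundle over $X$. Then $\mathcal Y_T$ consists of $c_n(J_1(L))$ reduced points, lying over any prescribed dense open subset of $X$.

**(0.3)** The volume of a divisor $B$ on an $n$-fold is $\operatorname{vol}(B)=\lim n!\,h^0(mB)/m^n$. It is positive exactly when $B$ is big, and it equals $B^n$ when $B$ is nef. It does not decrease when a pseudo-effective class is added, see [La, §2.2]. By [BDPP], $X$ is not uniruled if and only if $K_X$ is pseudo-effective.

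**(0.4)** We use the following theorem of Esnault and Viehweg [EV, §6]. Let $\Gamma=\sum\Gamma_i$ be a simple normal crossing divisor with affine complement on a smooth projective variety $W$ of dimension $e$. Let $\mathcal L$ be a line bundle with $\mathcal L^{\otimes\nu}\simeq\mathcal O_W(\sum\alpha_i\Gamma_i)$, where $0<\alpha_i<\nu$. Then
$$H^q(W,\Omega^p_W(\log\Gamma)\otimes\mathcal L^{-1})=0\quad\text{for }p+q\ne e.$$

**(0.5)** In the classical case, $\operatorname{def}(X,L)$ is the least corank of the Hessian of a tangent hyperplane section at a point of tangency. It is attained at a general point of $\mathcal Y$, and the general contact locus is a linear space of that dimension, see [Te].

Suppose $k=\operatorname{def}(X,L)>0$ and put $\tau=(n+k+2)/2$. By [BFS, Thm. 1.2], $K_X+\tau L$ is the pull-back of an ample divisor under the contraction $\varphi:X\to Z$ of an extremal ray, with $\dim Z<n$. The general fibre $F$ of $\varphi$ has Picard number one, and $\operatorname{def}(F,L_F)=k+\dim Z$.

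## 1. Zeros of twisted one-forms

By (0.1.1), $c_n(J_1(L))$ is the top Chern class of a bundle of logarithmic forms. In this section we bound such numbers from below. First we put (0.4) in a more flexible, well known, form.

**Lemma 1.1.** *Let $\Gamma=\sum\Gamma_i$ be a simple normal crossing divisor on a smooth projective variety $W$ of dimension $e$. Let $\mathcal L$ be a line bundle such that $\mathcal L-\sum a_i\Gamma_i$ is ample for some rational numbers $a_i\in[0,1]$. Then $H^q(W,\Omega^p_W(\log\Gamma)\otimes\mathcal L^{-1})=0$ for $p+q<e$.*

*Proof.* We use induction on $e$, the case $e=0$ being empty. Ampleness is an open condition, so we can suppose $0<a_i<1$. Take a general $H\in|\nu(\mathcal L-\sum a_i\Gamma_i)|$, with $\nu$ large and divisible. Tensor the residue sequence
$$0\to\Omega^p_W(\log\Gamma)\to\Omega_W^p(\log(\Gamma+H))\to\Omega^{p-1}_H(\log\Gamma|_H)\to0$$
by $\mathcal L^{-1}$. For $p+q<e$, the group $H^q$ of the middle term vanishes by (0.4). The group $H^{q-1}$ of the last term vanishes by induction. $\square$

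**Proposition 1.2.** *Let $W$ be a smooth projective variety of dimension $e\ge1$, let $D$ be a simple normal crossing divisor on $W$, possibly empty, and let $M$ be a nef line bundle. Let $\mathcal E$ be a vector bundle of rank $e$ with a generically bijective map $\mathcal E\to\Omega_W(\log D)$. If a section $\xi$ of $\mathcal E\otimes M$ has a finite zero scheme, of length $\delta\ge0$, then*
$$\operatorname{vol}(\det\mathcal E+M)\le e^e\,\delta .$$

*Proof.* Put $B=\det\mathcal E+M$ and suppose by contradiction that $\operatorname{vol}(B)>e^e\delta$. The ideal $\mathfrak a$ of the zero scheme is locally generated by a regular sequence. Hence $\mathcal O_W/\mathfrak a^j$ has length $\delta\binom{j+e-1}{e}$, and
$$h^0(W,\mathcal O_W(mB)\otimes\mathfrak a^{em})\ \ge\ \big(\operatorname{vol}(B)-e^e\delta\big)\frac{m^e}{e!}+o(m^e).$$

Let $\mu:W'\to W$ be a log resolution of $\mathfrak a$, with $\mathfrak a\mathcal O_{W'}=\mathcal O_{W'}(-G)$. By the estimate above, $\mu^*B-eG$ is big. By Kodaira's lemma, after further blowing up, we can write
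$$\mu^*B-eG\sim_{\mathbb Q}A+\Delta,$$
where $A$ is an ample $\mathbb Q$-divisor, $\Delta$ is an effective $\mathbb Q$-divisor, and the support $\Gamma$ of $\Delta+\mu^*D$ has simple normal crossings. From now on we omit $\mu^*$. Set
$$\mathcal L=B-eG-\lfloor\Delta\rfloor .$$
Then $\mathcal L-\{\Delta\}$ is ample, where $\{\Delta\}$ is the fractional part of $\Delta$.

On $W'$ we have $\xi=\gamma\,\xi_0$, where $\gamma$ is an equation of $G$ and $\xi_0$ is a nowhere vanishing section of $\mathcal E(M-G)$. Consider two complexes in degrees $0\le p\le e$:
$$C^p=\wedge^p\mathcal E\otimes\mathcal O_{W'}\big(-B-(e-1-p)M+(e-p)G\big),$$
$$\widetilde C^p=\Omega^p_{W'}(\log\Gamma)\otimes\mathcal O_{W'}\big(-\mathcal L-(e-1-p)M\big).$$
The differential of $C^\bullet$ is the wedge product with $\xi_0$. That of $\widetilde C^\bullet$ is the wedge product with the image of $\xi$ in $\Omega_{W'}(\log\Gamma)\otimes M$. The complex $C^\bullet$ is exact, because $\xi_0$ has no zeros, and $C^e=\mathcal O_{W'}$.

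Compose the natural map $\wedge^p\mathcal E\to\Omega^p_{W'}(\log\Gamma)$ with multiplication by $\gamma^p$ and by an equation of $\lfloor\Delta\rfloor$. Since $\xi=\gamma\xi_0$, this defines a morphism of complexes $C^\bullet\to\widetilde C^\bullet$, which is generically bijective. We get a commutative diagram
$$\begin{matrix}
H^0(C^e)&\longrightarrow&\mathbb H^e(C^\bullet)=0\\
\downarrow&&\downarrow\\
H^0(\widetilde C^e)&\longrightarrow&\mathbb H^e(\widetilde C^\bullet).
\end{matrix}\tag{1.2.1}$$
The left arrow sends the section $1$ to a non-zero element. So the bottom arrow is not injective.

On the other hand, for $p\le e-1$ the class $\mathcal L+(e-1-p)M-\{\Delta\}$ is ample, $M$ being nef. By Lemma 1.1 we get $H^{e-1-p}(\widetilde C^p)=0$ for all these $p$. Therefore the complex obtained from $\widetilde C^\bullet$ by deleting its last term has $\mathbb H^{e-1}=0$. This group surjects onto the kernel of the bottom arrow of (1.2.1), and we have a contradiction. $\square$

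**Corollary 1.3.** *Let $W$ be a smooth projective variety of dimension $e$, and let $t:W\to\mathbb P^1$ be a morphism with finitely many critical points and general fibre $W_t$. Then*
$$\operatorname{vol}(K_{W/\mathbb P^1})\le e^e\,(-1)^e\big(\chi(W)-2\chi(W_t)\big),$$
*where $\chi$ is the topological Euler characteristic.*

*Proof.* Apply Proposition 1.2 with $\mathcal E=\Omega_W$, $M=t^*T_{\mathbb P^1}$ and $\xi=dt$. The zero scheme of $\xi$ has length
$$c_e(\Omega_W\otimes M)=c_e(\Omega_W)+2c_{e-1}(\Omega_{W_t})=(-1)^e\big(\chi(W)-2\chi(W_t)\big).\qquad\square$$

## 2. The degree of the discriminant locus

**Theorem 2.1.** *For every triplet $(X,L,V)$ as in $(0.0)$,*
$$\operatorname{vol}(K_X+2L)\le n^n\,c_n(J_1(L)).$$

*Proof.* Take general $\sigma_0,\sigma_1\in V$. By Bertini's theorem, the divisor $D$ of $\sigma_0\sigma_1$ has simple normal crossings. Consider the section $\xi=d\log(\sigma_1/\sigma_0)$ of $\mathcal E=\Omega_X(\log D)$. Its residues are $\pm1$, so it has no zeros on $D$.

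A point outside $D$ is a zero of $\xi$ exactly when the element of the pencil $\langle\sigma_0,\sigma_1\rangle$ through it is singular there. By (0.2) there are finitely many such points.

The residue sequence gives $c(\mathcal E)=c(\Omega_X)(1-L)^{-2}$. Hence $\det\mathcal E=K_X+2L$, and by (0.1.1) the zero scheme of $\xi$ has length $c_n(J_1(L))$. We conclude by Proposition 1.2 with $M=0$. $\square$

For non-uniruled varieties this reverses, up to a constant, the inequality $c_n\le c_1^n$ satisfied by spanned bundles.

**Corollary 2.2.** *Let $(X,L,V)$ be as in $(0.0)$, with $X$ not uniruled. Then:*

*(2.2.1) $L^n\le (n/2)^n\,c_n(J_1(L))$ and $c_1(J_1(L))^n\le\binom{n+1}{2}^n c_n(J_1(L))$.*

*(2.2.2) In the classical case, every monomial $P$ of weighted degree $i$ in the Chern classes of $J_1(L)$ satisfies*
$$0\le P\cdot L^{n-i}\le (n/2)^n(n+1)^i\deg X^\vee .$$
*In particular this holds for the polar degrees $c_i(J_1(L))L^{n-i}$. Moreover, all Chern numbers of $X$ are bounded in absolute value by $C_n\deg X^\vee$, with $C_n$ depending only on $n$.*

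*Proof.* Write $c_1=K_X+(n+1)L$, which is nef by the cone theorem. By (0.3), $K_X$ is pseudo-effective. Hence $\operatorname{vol}(K_X+2L)\ge2^nL^n$. Since
$$K_X+2L=\frac{2}{n+1}\,c_1+\frac{n-1}{n+1}\,K_X,$$
we also have $\operatorname{vol}(K_X+2L)\ge(2/(n+1))^nc_1^n$. Now (2.2.1) follows from Theorem 2.1.

In the classical case $J_1(L)$ is spanned, so $0\le P\cdot L^{n-i}\le c_1^iL^{n-i}$ by [DPS, Cor. 2.6]. The class $c_1-(n+1)L$ is pseudo-effective, hence non-negative on products of nef classes. This gives $(n+1)^{n-i}c_1^iL^{n-i}\le c_1^n$, and the bound follows from (2.2.1). Finally, the Chern classes of $X$ are universal polynomials in $L$ and in the Chern classes of $J_1(L)$. $\square$

**Examples 2.3.** (2.3.1) Let $S\subset\mathbb P^n$ be a smooth hypersurface of degree $a$, with $n\ge2$. Take $X=\mathbb P^1\times S$ and $L=\mathcal O(1,1)$. Formula (0.1.1) gives $c_n(J_1(L))=2a(a-1)^{n-2}$. For fixed $t>2$ and large $a$,
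$$\operatorname{vol}(K_X+tL)=n(t-2)\,a\,(a-n-1+t)^{n-1}.$$
The ratio of the volume to $c_n(J_1(L))$ is unbounded as $a\to\infty$. So Theorem 2.1 fails, with any constant, if $2$ is replaced by a larger number.

(2.3.2) Let $X$ be a product of $n$ smooth plane curves of degree $a$, with $L=\mathcal O(1,\dots,1)$. Then $\operatorname{vol}(K_X+2L)=n!\,a^n(a-1)^n$, while $c_n(J_1(L))=a^{2n}+O(a^{2n-1})$. So the best constant in Theorem 2.1 lies between $n!$ and $n^n$.

Theorem 2.1 says nothing when $X$ is fibred in Fano varieties on which $K_X+2L$ is negative. To treat such varieties we apply Proposition 1.2 to the locus where the elements of a pencil are tangent to the fibres. This is where the defect of the fibres enters.

**Theorem 2.4.** *Let $(X,L,V)$ be as in $(0.0)$, in the classical case. Let $g:X\dashrightarrow S$ be a dominant map to a smooth non-uniruled projective variety. Assume that $g$ restricts to a smooth proper morphism $X^\circ\to S^\circ$ with connected fibres between dense open sets. Let $F$ be a general fibre, and suppose that $s=\dim S$ and $f=\dim F$ are positive. If $\operatorname{def}(F,L_F)=0$, then*
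$$\deg X\le s^s\binom nf(\deg F)^f\,c_n(J_1(L)).$$

*Proof.* Let $\mathcal Z\subset X^\circ\times|V|$ be the set of pairs $(x,[\sigma])$ such that the restriction of $\sigma$ to the fibre $F_x$ through $x$ is singular at $x$. It is a projective bundle over $X^\circ$, of dimension $N-1+s$. Let $\mathbb G$ be the Grassmannian of lines in $|V|$, and consider the irreducible variety
$$I=\{(x,[\sigma],T)\in\mathcal Z\times\mathbb G:[\sigma]\in T\}.$$
It dominates $X$. It also dominates $\mathbb G$, because $F^\vee$ is a hypersurface.

Fix a very general $T$. The fibre of $I$ over $T$ is a smooth closed subvariety of $X^\circ\times T$, of pure dimension $s$. Let $\Sigma$ be one of its components.

At a general point of $I$, the line $T$ is not contained in $F_x^\vee$, and $x$ is the only point where $\sigma$ is tangent to $F_x$. Hence $\Sigma\to S$ is generically finite, and so dominant. Let $d_\Sigma$ be the degree of $L^s$ on a compactification of $\Sigma$ mapping to $X$. The theorem follows from the two inequalities
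$$d_\Sigma\le s^s\,c_n(J_1(L)),\tag{2.4.1}$$
$$\deg X\le\binom nf(\deg F)^f\,d_\Sigma.\tag{2.4.2}$$

Let us prove (2.4.1). Choose a smooth projective compactification $W$ of $\Sigma$ with morphisms $u:W\to X$ and $t:W\to T$. After blowing up the boundary, the subbundle $g^*\Omega_S$ of $u^*\Omega_X|_\Sigma$ extends to a subbundle $\mathcal E\subset u^*\Omega_X$ on $W$. The map $\mathcal E\to\Omega_W$ is generically bijective, since $\Sigma\to S$ is generically étale.

Put $M=u^*L+t^*\mathcal O_T(1)$, which is nef. The first jet of the tautological section is a section $\xi$ of $u^*J_1(L)\otimes t^*\mathcal O_T(1)$. By the definition of $\mathcal Z$, it lies in the subbundle $\mathcal E\otimes M$ over $\Sigma$, hence over $W$. Its zero scheme is the inverse image of $\mathcal Y_T$.

By (0.2), $\mathcal Y_T$ lies in $X^\circ\times T$. Over this open set, $W\to X\times T$ is the closed embedding of $\Sigma$. So the zero scheme of $\xi$ is finite, of length at most $c_n(J_1(L))$.

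We claim that $\det\mathcal E$ is pseudo-effective. Let $A$ be the divisor on $X$ extending $g^*K_S$ from the domain of $g$. It is the push-forward of the pull-back of $K_S$ to a resolution of $g$, hence pseudo-effective by (0.3). The map $\mathcal O_X(A)\to\Omega^s_X$ is defined outside codimension two, hence everywhere. Its pull-back to $W$ is a non-zero map into the subbundle $\det\mathcal E$.

Moreover $u^*A$ is pseudo-effective. Indeed, $T$ being very general, $u(W)$ lies in none of the supports of a chosen sequence of effective $\mathbb Q$-divisors in the classes $A+\frac1jL$, $j\ge1$. This proves the claim. Therefore $\operatorname{vol}(\det\mathcal E+M)\ge(u^*L)^s=d_\Sigma$, and (2.4.1) follows from Proposition 1.2.

Let us now prove (2.4.2). Take a smooth projective compactification $\bar I$ of $I$ mapping to $X$ and to $\mathbb G$. By generic smoothness, $\bar I\to\mathbb G$ is smooth along the closure $\bar\Sigma$ of $\Sigma$, and $\bar I\to X$ is smooth at a general point of $\bar\Sigma$. At such a point $\bar\Sigma\to X$ is an immersion.

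Hence there is a smooth $f$-dimensional germ through $T$ in $\mathbb G$ whose inverse image $\mathcal W\subset\bar I$ is étale over $X$ at a general point of $\bar\Sigma$. The normal bundle of $\bar\Sigma$ in $\mathcal W$ is trivial of rank $f$.

Filter $H^0(X,mL)$ by the order of vanishing along $\bar\Sigma$ of the pull-back to $\mathcal W$. The $j$-th graded piece embeds in a sum of $\binom{j+f-1}{f-1}$ copies of $H^0(\bar\Sigma,mL)$.

The order of a non-zero section is its multiplicity at the image $x$ of a general point of $\bar\Sigma$. Since $\Sigma$ dominates $S$, the section does not vanish identically on $F_x$. It cuts on $F_x$ a divisor of degree $m\deg F$, so its multiplicity at $x$ is at most $m\deg F$. Summing over $j\le m\deg F$ we get
$$h^0(X,mL)\le\binom{m\deg F+f}{f}\,h^0(\bar\Sigma,mL).$$
Comparing the coefficients of $m^n$ gives (2.4.2). $\square$

**Corollary 2.5.** *There is a constant $C_n$ with the following property. Let $X\subset\mathbb P^N$ be a smooth $n$-fold, with $L=\mathcal O_X(1)$. Suppose that the general fibre $F$ of its maximal rationally connected fibration is a point or has Picard number one. If*
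$$\deg X>C_n\,c_n(J_1(L)),$$
*then $\dim F>0$ and $F$ has positive defect.*

*Proof.* If $K_X+L$ is pseudo-effective, then Theorem 2.1 gives $L^n\le n^nc_n(J_1(L))$. So we can suppose it is not.

By [BCHM], a $(K_X+L)$-minimal model program ends with a Mori fibre space. Its general fibres are of Fano type, hence rationally connected [HM]. So their transforms in $X$ lie in fibres of the maximal rationally connected fibration. A general complete intersection curve in one of them gives a curve $C\subset F$ with $(K_F+L_F)C<0$.

Since $F$ has Picard number one, it is Fano and $\deg F\le(-K_F)^{\dim F}$. This number is bounded in terms of $n$ by [KMM].

Assume that $\operatorname{def}(F,L_F)=0$. If $F=X$, then $\deg X$ is bounded and $c_n(J_1(L))\ge1$. Otherwise the base is not uniruled, by [GHS], and Theorem 2.4 applies. In both cases $\deg X\le C_nc_n(J_1(L))$ for a suitable $C_n$. $\square$

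**Example 2.6.** The exception in Corollary 2.5 does occur, even when $X^\vee$ is a hypersurface. Let $A$ be a very ample line bundle on an abelian surface $Y$, and let $X=\mathbb P_Y(E)$ with $E=A^{\otimes a}\oplus A\oplus A$. By [LM, (1.2.2)] we have $c_4(J_1(L))=c_2(E)=(2a+1)A^2$, whereas $L^4=(a^2+2a+3)A^2$.

## 3. Discriminant loci of scrolls

In this section $Y$ is an irreducible smooth projective variety of dimension $m$, and $E$ is an ample and spanned vector bundle of rank $r\ge2$ on $Y$. We write $\pi:X=\mathbb P_Y(E)\to Y$ for the projection, $L$ for the tautological line bundle and $n=m+r-1$. For $r\ge m+1$ the defect is $r-m-1$, see [LM, Prop. 2.1]. In lower rank we have the following.

**Theorem 3.1.** *Suppose $r\le m$, and put $e=m-r+1$ and $B=K_Y+\det E$.*

*(3.1.1) If $B$ is big, in particular if $Y$ is not uniruled, then $\operatorname{def}(X,L)=0$.*

*(3.1.2) If $B$ is nef, then*
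$$e^e\,c_n(J_1(L))\ \ge\ B^e\,c_{r-1}(E)+e\,r\,B^{e-1}c_r(E).$$

*Proof.* Two general sections of $E$ define a general section of the ample and spanned bundle $E\boxtimes\mathcal O_{\mathbb P^1}(1)$ on $Y\times\mathbb P^1$. Its zero locus $W$ is non-empty and smooth, of pure dimension $e$. Let $t:W\to\mathbb P^1$ be the projection and $\eta$ the class of a fibre of $Y\times\mathbb P^1\to\mathbb P^1$. Then
$$[W]=c_r(E)+c_{r-1}(E)\eta,\qquad K_{W/\mathbb P^1}=(B+r\eta)|_W.\tag{3.1.3}$$

A critical point of $t$ is a zero $y$ of a section $\sigma$ of the pencil at which $d\sigma:T_yY\to E_y$ is not onto. A one-dimensional quotient of the cokernel is then a singular point of the element of $|L|$ defined by $\sigma$. So $t$ has finitely many critical points, by (0.2).

Let $H,H'$ be general elements of the pencil in $|L|$, and let $\widetilde X\subset X\times\mathbb P^1$ be the total space of the pencil. By (0.1.1),
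$$(-1)^nc_n(J_1(L))=\chi(X)-2\chi(H)+\chi(H\cap H')=\chi(\widetilde X)-2\chi(H).$$
The fibres of $\widetilde X\to Y\times\mathbb P^1$ are $\mathbb P^{r-1}$ over $W$ and $\mathbb P^{r-2}$ elsewhere. Therefore
$$\chi(\widetilde X)=2(r-1)\chi(Y)+\chi(W),\qquad\chi(H)=(r-1)\chi(Y)+\chi(W_t).$$
Since $n-e$ is even, we get $c_n(J_1(L))=(-1)^e(\chi(W)-2\chi(W_t))$. Applying Corollary 1.3 to each component of $W$ and adding, we obtain
$$e^e\,c_n(J_1(L))\ge\operatorname{vol}\big((B+r\eta)|_W\big).\tag{3.1.4}$$

If $B$ is big, then $B+r\eta$ is the sum of an ample and an effective $\mathbb Q$-divisor on $Y\times\mathbb P^1$. The latter contains no component of a general $W$. So the volume in (3.1.4) is positive, which proves (3.1.1).

If $B$ is nef, this volume is $(B+r\eta)^e\cdot[W]$, and (3.1.2) follows from (3.1.3). $\square$

For $r=m$ we have $e=1$, and (3.1.2) is the equality [LM, (1.2.3)].

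By (3.1.1), a scroll with $r\le m$ and positive defect has a uniruled base. In the classical case we can describe these scrolls precisely.

**Theorem 3.2.** *Suppose that $L$ is very ample and $r\le m+1$. The following are equivalent:*

*(3.2.1) $\operatorname{def}(X,L)>0$;*

*(3.2.2) there is a surjective morphism $g:Y\to S$ with connected fibres such that, on a general fibre $G$, we have $E_G\simeq H^{\oplus r}$ for a very ample line bundle $H$ with $\operatorname{def}(G,H)\ge r+\dim S$.*

*If they hold, $g$ can be chosen so that $G$ is a Fano manifold of Picard number one and*
$$\operatorname{def}(X,L)=\operatorname{def}(G,H)-\dim S-r+1.$$

*Proof.* Assume (3.2.2). Then $\pi^{-1}(G)=G\times\mathbb P^{r-1}$. So through a general point of $X$ there passes a copy of $(G,H)$, of codimension $\dim S+r-1$. By (0.5), the Hessian of any hyperplane section of $X$ singular at that point has corank at least $\operatorname{def}(G,H)$ on the tangent space of this copy. Its corank on the tangent space of $X$ is then at least $\operatorname{def}(G,H)-\dim S-r+1>0$. This gives (3.2.1).

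Conversely, suppose $k=\operatorname{def}(X,L)>0$. Take $\tau$, $\varphi:X\to Z$ and $F$ as in (0.5), and put $z=\dim Z$. The hypothesis $r\le m+1$ gives $\tau>r$. By the canonical bundle formula,
$$K_X+\tau L=(\tau-r)\,w,\qquad\text{where}\quad w=L+\pi^*D,\quad D=\frac{K_Y+\det E}{\tau-r}.$$
The class $w$ is the tautological class of the $\mathbb Q$-twisted bundle $E'=E\langle D\rangle$, see [La, §6.2]. It is also the pull-back of an ample class on $Z$. Hence $E'$ is nef, $z\ge r-1$, and the Segre classes $s_j=\pi_*w^{r-1+j}$ vanish for $j>z-r+1$.

By (0.5), $F$ contains a linear space $\Lambda\simeq\mathbb P^{k+z}$. Pull back to $\Lambda$ the identity
$$c(E'^\vee)\cdot\sum_js_j=1.$$
The two factors become polynomials in the hyperplane class, of degrees at most $r$ and $z-r+1$. Their product has degree at most $z+1\le\dim\Lambda$. So the identity holds in the polynomial ring, and both factors are constant. In particular
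$$\pi^*c_1(E')\cdot\ell=0\quad\text{for a line }\ell\subset\Lambda.\tag{3.2.3}$$

The nef class $c_1(E')$ is a positive multiple of $K_Y+\frac\tau r\det E$. By the base point free theorem it defines a morphism $g:Y\to S$ with connected fibres. By (3.2.3), $g\circ\pi$ contracts the extremal ray of $\varphi$, so it factors through $\varphi$. The general fibre $G$ of $g$ is a Fano manifold of positive dimension.

On $G$ the twisted bundle $E'$ is nef, with numerically trivial determinant. Its dual is numerically $\wedge^{r-1}E'$, so it is nef as well. Thus $E_G\otimes E_G^\vee$ is numerically flat.

By [DPS, Thm. 1.18], this bundle is an iterated extension of unitary flat bundles. Since $G$ is simply connected and $H^1(G,\mathcal O_G)=0$, it is trivial. Then $\operatorname{End}(E_G)$ is a full matrix algebra of size $r$, whence $E_G\simeq H^{\oplus r}$ for a line bundle $H$. Moreover $D|_G\equiv-H$, because $c_1(E')|_G\equiv0$.

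It follows that, on $\pi^{-1}(G)=G\times\mathbb P^{r-1}$, the class $w$ is numerically the pull-back of the hyperplane class of $\mathbb P^{r-1}$. The fibres of $\varphi$ meeting $\pi^{-1}(G)$ are therefore the subvarieties $G\times\{p\}$. Hence $(F,L_F)\simeq(G,H)$ and $z=\dim S+r-1$. By (0.5), $G$ has Picard number one and $\operatorname{def}(G,H)=k+\dim S+r-1$. $\square$

**Corollary 3.3.** *Suppose that $L$ is very ample, $r\le m+1$, and $Y$ has Picard number one. Then $(X,L)$ has positive defect if and only if $E\simeq H^{\oplus r}$ with $\operatorname{def}(Y,H)\ge r$.*

*Proof.* In (3.2.2) the fibres of $g$ have positive dimension, so $S$ is a point. $\square$

The table collects the lower bounds obtained.

| Hypothesis | Polarization | Lower bound for $c_n(J_1(L))$ |
|---|---|---|
| none | ample and spanned | $\operatorname{vol}(K_X+2L)/n^n$ |
| $X$ not uniruled | ample and spanned | $(2/n)^nL^n$ and $c_1(J_1(L))^n/\binom{n+1}2^n$ |
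| fibres $F$ of defect zero, non-uniruled base of dimension $s$ | very ample | $L^n/\big(s^s\binom ns(\deg F)^{n-s}\big)$ |
| $X=\mathbb P_Y(E)$, $B=K_Y+\det E$ nef, $e=m-r+1\ge1$ | ample and spanned | $\big(B^ec_{r-1}(E)+erB^{e-1}c_r(E)\big)/e^e$ |
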